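\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\s{\sigma}
\def\e{\varepsilon}
\def\Fix{\operatorname{Fix}}

\title{Surface braid groups, half twists\\ and actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pure braid groups of closed aspherical surfaces are known to be
left-orderable. We prove that the full braid group $B_n(S)$ of such a surface
is not left-orderable if $n\ge4$, or if $n=3$ and $S$ is orientable. In these
cases every action on the line by increasing homeomorphisms factors through
$H_1(S)$. The braid groups of the torus and of the Klein bottle are
left-orderable exactly when $n\le2$.

\smallskip
\noindent{\bf AMS Classification} 20F36, 20F60; 57M60

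\noindent{\bf Keywords} Ordered group, surface braid group, half twist,
action on the line
\end{abstract}

\section{Introduction}

A group is \emph{left-orderable} if it has a total ordering in which $x<y$
implies $zx<zy$. A countable group has this property if and only if it acts
faithfully on $\R$ by increasing homeomorphisms \cite{CR}. Artin's braid groups
are left-orderable \cite{D}, and so are the braid groups of compact surfaces
with nonempty boundary \cite{RuW}.

Throughout, $S$ is a closed connected surface other than the sphere and the
projective plane, whose braid groups have torsion. The braid group $B_n(S)$ is
then torsion-free, and its pure subgroup is left-orderable. This is due to
Gonz\'alez-Meneses \cite{GM} in the orientable case and to Rolfsen and Wiest
\cite{RW} in the nonorientable case. Both papers point out that the question
for $B_n(S)$ itself is open; see also \cite[\S3.7]{GJ}. We know of no later
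work which decides it.

Our aim is to show that the answer is nearly always negative. We prove the
following.

\medskip
(1)\quad For $n\ge4$, the group $B_n(S)$ is not left-orderable.

(2)\quad If $S$ is orientable, then $B_3(S)$ is not left-orderable either.

(3)\quad If $S$ is the torus or the Klein bottle, then $B_n(S)$ is
left-orderable if and only if $n\le2$.
\medskip

The negative results hold in a stronger form. Adding up the homology classes of
the strands gives a homomorphism $B_n(S)\to H_1(S)/{\rm torsion}$, whose kernel
we call $\Gamma_n(S)$. In each negative case we show that $\Gamma_n(S)$ has no
nontrivial action on the line. Thus $H_1(S)/{\rm torsion}$ is the largest
left-orderable quotient of $B_n(S)$.

This falls short of a complete classification. We do not decide the case of two
strands in a hyperbolic surface, nor that of three strands in a nonorientable
hyperbolic surface.

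Several ingredients have precedents. The use of roots in Lemma~\ref{roots}
extends the well-known proof that the full twist is cofinal in every left
ordering of Artin's group \cite[Ch.~II, Prop.~3.6]{DDRW}; see \cite{CG} for
mapping class groups. The disc case of Proposition~\ref{sign} is close to a
lemma of Ba, Clay and Ghaswala \cite[\S4]{BCG}. Generation statements like
Lemma~\ref{gen} appear, for orientable surfaces, in \cite[\S4]{BS}.
Lemma~\ref{max} is folklore, and the idea of obstructing actions by comparing
the sizes of finitely many elements goes back at least to Witte \cite{W}. The
two-strand statements in (3) are easy, and may be known to experts.

\section{Orderable groups and actions on the line}

All actions are by increasing homeomorphisms. A nontrivial action on $\R$
restricts to an action without a global fixed point on some open interval. So
it will be enough to rule out actions on $\R$ without a global fixed point.

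The \emph{sign} of $f$ at $r\in\R$ is the sign ($-$, $0$ or $+$) of $f(r)-r$.
An element and its positive powers have the same sign at every point. If each
factor of a product has sign $0$ or $\e\ne0$ at $r$, then the product has sign
$\e$ at $r$, unless all the factors fix $r$.

We call $f$ \emph{cofinal} if $\Fix(f)$ is bounded above or empty. A cofinal
element has a constant sign near $+\infty$, its \emph{eventual sign}, and its
conjugates are cofinal with the same eventual sign. Hence $f$ is not cofinal if
it is conjugate to $f^{-1}$, or if some nonempty product of its conjugates is
trivial.

If $f$ has a fixed point and preserves a nonempty closed set $C$, then it has a
fixed point in $C$, because every orbit is bounded on one side. If $f$ is not
cofinal, such a point can be found at or to the right of any given point of
$C$.

\begin{lemma}\label{max}
Suppose that none of $f_1,\dots,f_k$ is cofinal. For every $p\in\R$ there are
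$r\ge p$ and an index $i$ such that $r$ is fixed by every $f_j$ which commutes
with $f_i$.
\end{lemma}

\begin{proof}
Let $r_j$ be the least fixed point of $f_j$ in $[p,\infty)$, and let $r=r_i$ be
the largest of the $r_j$. Suppose that $f_j$ commutes with $f_i$ and moves $r$,
and choose $h=f_j^{\pm1}$ with $h(r)<r$. Since $f_i$ fixes $h(r)$, we have
$h(r)<p$. Then $r<h^{-1}(p)\le h^{-1}(r_j)=r_j$, a contradiction.
\end{proof}

\section{Half twists}

Fix a set $P\subset S$ of $n\ge3$ points, and write $\Gamma=\Gamma_n(S)$. An
\emph{arc} is an embedded path which joins two distinct points of $P$ and meets
$P$ nowhere else. An arc $a$ with a local orientation determines a half twist
$\s_a$; within an oriented subsurface we always take the counterclockwise one.
A \emph{push} is a braid in which only one point moves.

For a connected subsurface $\Sigma$, let $B(\Sigma)$ be the subgroup of
$B_n(S)$ formed by the braids supported in $\Sigma$. Let $H(\Sigma)$ be its
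normal subgroup generated by the half twists along arcs in $\Sigma$. Recall
that $B(\Sigma)$ is generated by $H(\Sigma)$ and the pushes of any one point,
and that $B_n(S)/H(S)\cong H_1(S)$. So $\Gamma=H(S)$ if $S$ is orientable.
Otherwise $\Gamma$ is generated by $H(S)$ and a push along a simple closed
curve with orientable complement.

Let $\alpha$ be a properly embedded path in $\Sigma$ which avoids $P$. We write
$\Sigma_\alpha$ for $\Sigma$ cut along $\alpha$. A \emph{transversal} of
$\alpha$ is a half twist along an arc which crosses $\alpha$ exactly once,
taken with respect to a fixed local orientation along $\alpha$.

\begin{lemma}\label{gen}
Let $\Sigma\subset S$ be compact and connected, and contain $P$.

{\rm(i)} If $\Sigma$ is oriented, its half twists are all conjugate in
$H(\Sigma)$. If $\Sigma$ is nonorientable, then every half twist, and the full
twist of every disc containing fewer than $n$ points, is conjugate in
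$H(\Sigma)$ to its inverse.

{\rm(ii)} If $\alpha$ is nonseparating, its transversals are all conjugate
under $H(\Sigma_\alpha)$. Any one of them generates $H(\Sigma)$ together with
$H(\Sigma_\alpha)$.

{\rm(iii)} Let $Y\subset\Sigma$ be a connected subsurface containing $P$. Let
$e_1,\dots,e_k$ be arcs with disjoint interiors, each leaving $Y$ exactly once.
Suppose that the complement of $Y\cup\bigcup e_i$ consists of discs and collars
of components of $\partial\Sigma$. Then $H(\Sigma)$ is generated by $H(Y)$ and
the $\s_{e_i}$.
\end{lemma}

\begin{proof}
(i) These conjugacies hold in $B(\Sigma)$; for the inversions, drag the arc or
disc along a one-sided curve. The pushes of a spare point in the complement of
the arc or disc commute with the twist, and they generate $B(\Sigma)$ modulo
$H(\Sigma)$. So the conjugating element can be corrected to lie in $H(\Sigma)$.

(ii) An arc crossing $\alpha$ once consists of two paths in $\Sigma_\alpha$
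from the boundary to points of $P$. Retracting these paths shows that
$B(\Sigma_\alpha)$ permutes the transversals transitively. Correcting by a push
of a third point, we see that $H(\Sigma_\alpha)$ does too.

Let $L_\alpha$ be generated by $H(\Sigma_\alpha)$ and the transversals. Let
$\alpha'$ be a disjoint parallel copy of $\alpha$, with exactly one point of
$P$ between the two. In $\Sigma_{\alpha'}$ the path $\alpha$ cuts off a disc
containing that point; call the rest $\Sigma_0$. The half twists of
$\Sigma_{\alpha'}$ which cross $\alpha$ at most once generate a subgroup which
is normalised by $B(\Sigma_0)$ and contains a transversal of $\alpha$. These
elements generate $B(\Sigma_{\alpha'})$, so the subgroup is normal and equals
$H(\Sigma_{\alpha'})$. Thus $H(\Sigma_{\alpha'})\subset L_\alpha$. Some
transversal of $\alpha'$ misses $\alpha$, so $L_{\alpha'}\subset L_\alpha$, and
by symmetry the two are equal. Finally, $\alpha$ can be moved off any given arc
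by an isotopy which crosses the points of $P$ one at a time. Hence $L_\alpha$
contains every half twist.

(iii) Every arc can be isotoped into a neighbourhood of $Y\cup\bigcup e_i$.
This neighbourhood is $Y$ with $k$ bands attached, and we apply (ii) to each
band in turn.
\end{proof}

Our relations between half twists come from a double cover. Let
$\widehat S\to S^2$ be branched over points $c_1,\dots,c_{2g+2}$ of the
equator, and let $w$ be one more point of the equator. If $S$ is orientable, we
take $S=F=\widehat S$. If $S$ is a sum of $2g+1$ projective planes, let $F$ be
$\widehat S$ with a hole made at one preimage of $w$, and obtain $S$ by
identifying antipodal points of $\partial F$. If $S$ is a sum of $2g+2$
projective planes, make holes at both preimages of $w$, and glue the two
circles $\partial_1,\partial_2$ so that their boundary orientations agree. In
both nonorientable cases, $\gamma$ denotes the image of $\partial F$ in $S$.

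Suppose that $P$ contains the two preimages of a pole. A loop based at that
pole lifts to a braid, provided it avoids $w$, the $c_i$ and the images of the
other points. The \emph{standard loop} about a point of the equator follows the
meridian, goes once counterclockwise around the point, and returns. The
standard loop about $c_i$ lifts to the half twist along the preimage of the
meridian segment. We call this arc $a_i$ for the north pole and $b_i$ for the
south pole.

A union of such segments from one pole will be called a \emph{fan}. The product
of the standard loops of a fan, in their cyclic order, is inverse to the
counterclockwise boundary of a disc $\Delta$ complementary to the fan.

For example, let $S$ be orientable. Let $P$ consist of the preimages $p_1,p_2$
of the north pole, and of points $p_3,\dots,p_n$ near one preimage of the south
pole. For the fan to all the $c_i$, the disc $\Delta$ lifts to two discs. Its
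boundary lifts to a push of $p_1$, say, around $p_3,\dots,p_n$. With suitable
numbering we obtain
\begin{equation}\label{positive}
\s_{a_1}\s_{a_2}\cdots\s_{a_{2g+2}}\,\s_{x_3}^2\cdots\s_{x_n}^2=1,
\end{equation}
where $x_j$ joins $p_1$ to $p_j$. The arcs in this relation have disjoint
interiors, and their complement is a pair of discs. Together with
Lemma~\ref{gen}(i), this proves the following for every $S$.

\begin{lemma}\label{notcof}
In an action of $\Gamma$ on the line, no half twist is cofinal. \qed
\end{lemma}

Next let $Y$ be a disc, an annulus or a M\"obius band, containing $m\ge2$
points of $P$. We draw $Y$ as a round disc or annulus, identifying antipodal
points of the inner circle in the M\"obius case. Place the points on a radius,
numbered from the outside inwards. Let $\s_j$ exchange the points $j$ and
$j+1$, and let $X_j$ push the point $j$ counterclockwise around the circle
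through it. The $X_j$ commute,
$$X_j=\s_jX_{j+1}\s_j,$$
and $z=X_1\cdots X_m$ is central in $B(Y)$.

The group $B(Y)$ is generated by the $\s_j$ and an element $t$ which commutes
with $\s_1,\dots,\s_{m-2}$. For the disc $t=X_m=1$, and for the annulus
$t=X_m$. For the M\"obius band, $t$ pushes the point $m$ along the core, and
$t^2=X_m$. Put $u=\s_1\cdots\s_{m-1}t$. If the points are moved to equally
spaced positions on a circle, or on the core in the M\"obius case, then $u$
becomes the rotation taking each point to the next. Hence $u^m=z$ for the disc
and the annulus, and $u^{2m}=z$ for the M\"obius band (compare \cite{VB}).

\begin{lemma}\label{roots}
Let $B(Y)$ act on the line.

{\rm(i)} If $Y$ is a disc or a M\"obius band, then $X_1$ has the same sign as
$z$ at every point, and $B(Y)$ fixes $\Fix(z)$ pointwise.

{\rm(ii)} If $Y$ is an annulus, then $X_1X_m$ has the same sign as $z$ at every
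point. On $\Fix(z)$ the group $B(Y)$ acts through a cyclic group generated by
$\s_1$, and each $X_jX_{j+1}^{-1}$ acts as $\s_1^2$.
\end{lemma}

\begin{proof}
In the list $\s_1,\dots,\s_{m-1},t$, terms which are not neighbours commute.
So, just as for Coxeter elements, their products in all possible orders are
conjugate to $u$. Each conjugate of $u$ is a root of $z$, and has the sign of
$z$ at every point. The assertions about signs now follow from the identities
$$X_1=u\cdot(t\,\s_{m-1}\cdots\s_1)\ \hbox{ in case (i)},\qquad
X_1X_m=u\cdot(\s_{m-1}\cdots\s_1\,t)\ \hbox{ in case (ii)}.$$

The set $\Fix(z)$ is invariant, and $B(Y)$ acts on it through its quotient by
the normal closure of $u$. Since $u\s_ju^{-1}=\s_{j+1}$ for $j\le m-2$, this
quotient is generated by $\s_1$. This gives (ii). For the disc, $\s_1^{m-1}=1$
in the quotient. For the M\"obius band, $\s_1$ is conjugate to its inverse. In
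both cases the quotient is finite, so it acts trivially.
\end{proof}

\section{Four or more strands}

In the notation above, put $\omega=\s_1X_2$. This braid moves each of the two
outer points halfway around a collar of $\partial Y$. It therefore makes sense
for any surface $Y$ with one boundary component. We have $X_1=\omega\s_1$, and
$\omega^2=X_1X_2$ commutes with $\s_1$. Since $\Fix(\omega)=\Fix(\omega^2)$,
it follows that in any action
\begin{equation}\label{agree}
\hbox{$\s_1$ preserves $\Fix(\omega)$, and agrees with $X_1$ on it.}
\end{equation}

\begin{prop}\label{omega}
Let $Y$ be a disc or a M\"obius band containing $P$. In any action of $B(Y)$ on
the line, a point fixed by $\omega$ is fixed by $B(Y)$.
\end{prop}

\begin{thm}\label{four}
If $n\ge4$, then every action of $\Gamma_n(S)$ on the line is trivial. In
particular, $B_n(S)$ is not left-orderable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{four}]
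We assume the proposition for the moment. Suppose that $\Gamma$ acts without a
global fixed point. Let $P$ consist of the four preimages of the poles and
$n-4$ other points of $F$, whose images avoid the meridians through $w$ and the
$c_i$. The arcs $a_i$ and $b_j$ are disjoint when $i\ne j$, so their half twists
commute.

Fix $i$, and consider the fan from the south pole to the $c_j$ with $j\ne i$.
The complementary disc $\Delta$ contains just one branch point. The part $Y$ of
$S$ lying over $\Delta$ contains $P$, and has one boundary component. It is a
disc if $S$ is orientable. It is a M\"obius band or a Klein bottle with a hole
if $S$ is a sum of an odd or an even number of projective planes, respectively.
The loop $\partial\Delta$ lifts to the braid $\omega$ of $Y$, so that
\begin{equation}\label{fan}
\omega^{-1}=\prod_{j\ne i}\s_{b_j}
\end{equation}
in a suitable order. The arcs $b_j$, $j\ne i$, each leave $Y$ once, and they
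cut its complement into discs. The same holds with the poles exchanged.

Apply Lemmas~\ref{max} and \ref{notcof} to the $\s_{a_i}$ and $\s_{b_j}$. We
obtain arbitrarily large points $r$ which, for some $i$, are fixed by all
$\s_{b_j}$ with $j\ne i$, or by all $\s_{a_j}$ with $j\ne i$. By \eqref{fan},
each such $r$ is fixed by the corresponding $\omega$. If $Y$ is a disc or a
M\"obius band, then $B(Y)$ fixes $r$ by Proposition~\ref{omega}. Hence so does
$H(S)$, by Lemma~\ref{gen}(iii). Since $B(Y)$ and $H(S)$ generate $\Gamma$,
this is a contradiction.

\smallskip
It remains to treat a sum of an even number of projective planes. The standard
loop about $w$ lifts to a product of two commuting pushes, one around each of
$\partial_1,\partial_2$. We call them $\xi_1,\xi_2$ for the north pole and
$\eta_1,\eta_2$ for the south pole. Both run in the same direction along
$\gamma$.

Let $\varphi\colon B_n(S)\to\Z$ be the algebraic intersection number with
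$\gamma$. The centraliser of $\xi_1$ contains pushes of another point which
represent every homology class killed by $\varphi$. So the $\Gamma$-conjugacy
class of $h\xi_1h^{-1}$ depends only on $\varphi(h)$. Let $T_j$ represent the
class with $\varphi(h)=j$.

A counterclockwise push in $F$ around $\partial_1$ alone is of class $T_0$. A
counterclockwise push around $\partial_2$ and $l$ other points is obtained from
one of these by carrying $l+1$ points across $\gamma$. With the appropriate
sign for $\varphi$, it is of class $T_{l+1}$. Taking $l=0,1,2$ and conjugating,
we find for each $j$ an annulus containing three points whose pushes
$X_1,X_2,X_3$ are of classes $T_{j+1},T_j,T_{j-1}$. We claim that for all $j$:
\begin{itemize}
\item[(A)] if $T_j$ is cofinal, then so is $T_{j-1}$ or $T_{j+1}$;
\item[(B)] those of $T_{j-1},T_j,T_{j+1}$ which are cofinal have the same
eventual sign;
\item[(C)] at least one of $T_j,T_{j+1}$ is cofinal;
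\item[(D)] $T_j$ and $T_{j+n}$ are not both cofinal with the same eventual
sign.
\end{itemize}
These statements are incompatible. By (B) and (C), all cofinal $T_j$ have the
same eventual sign. By (C) and (A), some consecutive $T_j,T_{j+1}$ are cofinal.
By (D), neither $T_{j+n}$ nor $T_{j+n+1}$ is cofinal, contrary to (C).

For (A), use the annulus with three points. If $X_1$ and $X_3$ are not cofinal,
they have arbitrarily large common fixed points. By Lemma~\ref{roots}(ii) these
are fixed by $z$, and hence by $X_2$.

For (B), note that $\s_1,\s_2$ generate the braid group of a disc with $3<n$
points. Its full twist is not cofinal, by Lemma~\ref{gen}(i). So $\s_1$ and
$\s_2$ have arbitrarily large common fixed points, by Lemma~\ref{roots}(i). At
such a point $X_1,X_2,X_3$ have the same sign.

It is enough to prove (C) and (D) for $j=0$, since we may precompose the action
with conjugation by any element of $B_n(S)$.

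For (D), we have already found arbitrarily large points fixed by one of
finitely many braids $\omega$. By \eqref{agree} and Lemma~\ref{notcof}, one of
the corresponding pushes $X_1$ is not cofinal. This push goes around both holes
and all the other points. It is therefore the product of an element of class
$T_0$ and one of class $T_n$, which proves (D).

For (C), suppose that neither $T_0$ nor $T_1$ is cofinal. Apply Lemma~\ref{max}
to the $\s_{a_i}$, the $\s_{b_j}$ and $\xi_1,\xi_2,\eta_1,\eta_2$, obtaining a
point $r$. By the symmetry between the poles, we may assume that the
distinguished element is some $\eta_l$ or some $\s_{a_i}$. In both cases $r$ is
fixed by $\eta_1$ and $\eta_2$. In the first case it is also fixed by every
$\s_{a_j}$.

The same is true in the second case. There $r$ is fixed by the $\s_{b_j}$ with
$j\ne i$, and we use the fan from the south pole to $w$ and these $c_j$. Its
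complementary disc lifts to a disc in $F$ containing $P$, whose braid $\omega$
fixes $r$. Proposition~\ref{omega} and Lemma~\ref{gen}(iii) show that $H(F)$
fixes $r$, and $H(F)$ contains the $\s_{a_j}$.

Now take the fan from the north pole to all the $c_j$. Over its complementary
disc lie two discs, each with a hole. They are glued along $\gamma$ to form an
annulus $A$ containing $P$. The inverse of the product of the $\s_{a_j}$ is the
element $X_1X_n$ of $B(A)$, and $\eta_1,\eta_2$ are two consecutive pushes
$X_l,X_{l+1}$. By Lemma~\ref{roots}(ii), $r$ is fixed by $z$, hence by $\s_1^2$,
and hence by $B(A)$. By Lemma~\ref{gen}(iii) it is fixed by $H(S)$, and so by
$\Gamma$. This contradiction proves (C).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{omega}]
Let $\omega$ fix $r$. By Lemma~\ref{roots}(i) it suffices to show that $z$
fixes $r$. If not, let $I$ be the component of $\R\setminus\Fix(z)$ containing
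$r$. That lemma shows that $I$ is $B(Y)$-invariant and that $X_1$ has no fixed
point in $I$. By \eqref{agree}, $\s_1^k(r)=X_1^k(r)$ for all $k\in\Z$. So
$\s_1$ has no fixed point in $I$ either.

For the M\"obius band this is impossible, since $\s_1$ is conjugate to its
inverse in $B(Y)$. For the disc, all the $\s_j$ then have the same nonzero sign
on $I$. But $\omega$ is a nonempty product of the $\s_j$, so it cannot fix $r$.
\end{proof}

\section{Three strands}

With three points there are no disjoint arcs, and a different argument is
needed. We shall show that the half twists of an oriented subsurface have a
preferred direction of motion.

Let $n=3$, and fix an action of $\Gamma$ on the line. In this section $\Sigma$
denotes a compact connected oriented subsurface of $S$ which contains $P$ and
has nonempty boundary. Its \emph{rank} is its first Betti number. We use the
same letter for an arc and its half twist. A \emph{$\Sigma$-interval} is a
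component of the complement of the fixed set of $H(\Sigma)$.

A \emph{cut} of $\Sigma$ is a nonseparating properly embedded path avoiding
$P$. If $\Sigma$ is a disc, a cut is instead a path $\alpha$ separating one
point from the other two, and $\Sigma_\alpha$ means the piece containing those
two. The conclusion of Lemma~\ref{gen}(ii) holds for such cuts too. Indeed, if
$a$ generates $H(\Sigma_\alpha)$ and $b$ is one transversal, then $a,b$ are
standard generators of $B(\Sigma)$ and the transversals are the $a^kba^{-k}$.

\begin{prop}\label{sign}
To every $\Sigma$ and every $\Sigma$-interval $I$ one can assign a sign
$s(\Sigma,I)\in\{+,-\}$ such that the following hold for every cut $\alpha$.
\begin{itemize}
\item[\rm(a)] At each point of $I$ fixed by $H(\Sigma_\alpha)$, the
transversals of $\alpha$ have sign $s(\Sigma,I)$.
\item[\rm(b)] If $\Sigma$ is not a disc and $H(\Sigma_\alpha)$ has no fixed
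point in $I$, then $s(\Sigma_\alpha,I)=s(\Sigma,I)$.
\end{itemize}
\end{prop}

A \emph{spine} is a connected graph $G$ with vertex set $P$ whose edges are
arcs with disjoint interiors. We identify it with its regular neighbourhood,
which is taken to be oriented. Deleting an edge $y$ amounts to cutting along a
path of which $y$ is a transversal. This path is a cut if $G-y$ is again a
spine, or if $G$ has only two edges. We call $G$ a \emph{star} with
\emph{centre} $x$ if every edge other than $x$ ends at the point of $P$ which
is not on $x$.

\begin{lemma}\label{spine}
Suppose that Proposition~\ref{sign} holds in ranks at most $k$. Let $G$ be a
spine, $I$ a $G$-interval and $\e\in\{+,-\}$.

{\rm(i)} If $G$ has rank at most $k$, and all its edges have sign $0$ or $\e$
at some point of $I$, then $s(G,I)=\e$.

{\rm(ii)} Let $G$ be a star whose centre $x$ has a fixed point in $I$. Suppose
either that $G$ has rank at most $k$ and $s(G,I)=\e$, or that $G$ has rank
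$k+1$ and that, for each edge $y\ne x$, $I$ is a $(G-y)$-interval with
$s(G-y,I)=\e$. Then at some point of $I$ all edges of $G$ have sign $0$ or
$\e$, and not all have sign $0$.
\end{lemma}

\begin{thm}\label{three}
If $S$ is orientable, then every action of $\Gamma_3(S)$ on the line is
trivial. In particular, $B_3(S)$ is not left-orderable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{three}]
The arcs in \eqref{positive} form a star $G$ with centre $x_3$. Its complement
is a pair of discs, so $H(G)=H(S)=\Gamma$. If $\Gamma$ has no global fixed
point, then $\R$ is a $G$-interval. The centre has a fixed point by
Lemma~\ref{notcof}. Proposition~\ref{sign} and Lemma~\ref{spine}(ii) now give a
point which is moved by the left-hand side of \eqref{positive}. This is absurd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spine}]
(i) Call the given point $r$, and use induction on the rank. In rank zero $G$
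has two edges $a,b$, and $z=(ab)^3$ has a constant nonzero sign on $I$ by
Lemma~\ref{roots}(i). This sign is $\e$, as we see at $r$. It is also $s(G,I)$.
Indeed, if $a$ has a fixed point in $I$, this follows from (a), and in any case
it is how we define $s$ for a disc in the proof of the proposition below.

In positive rank, choose two edges $y,y'$ such that $G-y$ and $G-y'$ are
spines, and such that the deletion of the other edge is a cut of each. In rank
at least two, take two edges outside a spanning tree. In rank one, take two
edges of the cycle.

If $H(G-y)$ or $H(G-y')$ fixes $r$, the claim follows from (a). Otherwise $r$
lies in a $(G-y)$-interval $J$ and a $(G-y')$-interval $J'$. By induction both
have sign $\e$. If one of them equals $I$, the claim follows from (b).

So assume that both are smaller than $I$. They have no common endpoint in $I$,
since $H(G)$ would fix it. Hence one of them, say $J$, has an endpoint $q$ in
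the other. As $H(G-y)$ fixes $q$, we can apply (a) both to $G-y'$ and to $G$.
The sign of $y$ at $q$ is then both $s(G-y',J')=\e$ and $s(G,I)$.

(ii) Choose a maximal subgraph $G_0\ni x$ such that $H(G_0)$ has a fixed point
$q\in I$. Then $G_0\ne G$. Let $y$ be an edge outside $G_0$, so that $I$ is a
$(G_0\cup y)$-interval. Under the second hypothesis $G_0\cup y\ne G$, and so
$G_0\cup y$ lies in some $G-y'$ with $y'\ne x$. Every subgraph which contains
$x$ and another edge is a spine. Repeated use of (b) therefore gives
$s(G_0\cup y,I)=\e$ under either hypothesis. By (a), $y$ has sign $\e$ at $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sign}]
For a disc, let $s(\Sigma,I)$ be the sign of $z$ on $I$, which is constant and
nonzero by Lemma~\ref{roots}(i). Since $z=(ab)^3$, statement (a) holds. Now let
$\Sigma$ have positive rank, and assume the proposition, and hence
Lemma~\ref{spine}, in smaller ranks. Fix a $\Sigma$-interval $I$. All fixed
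points below are understood to lie in $I$.

We use \emph{triples} of disjoint cuts. In rank one, a triple consists of three
cuts which divide the annulus into rectangles containing one point each. In
higher rank, call disjoint cuts $\alpha,\beta$ \emph{adjacent} if their union
is nonseparating and a segment $c$ of $\partial\Sigma$ joins them without
meeting them in its interior. A triple then consists of $\alpha$, $\beta$ and a
cut parallel to $\alpha\cup c\cup\beta$. Every cut belongs to a triple. In any
triple $\alpha_1,\alpha_2,\alpha_3$, the path $\alpha_j$ is a cut of
$\Sigma_{\alpha_i}$ for $i\ne j$.

\smallskip
\emph{Step 1: a sign for each cut.} Given a triple, let $C_j$ be the fixed set
of $H(\Sigma_{\alpha_j})$ in $I$. By Lemma~\ref{gen}(ii), at a point $r\in C_j$
all transversals of $\alpha_j$ have the same sign $\tau(r)$, and this sign is
nonzero. For $i\ne j$ the surface $\Sigma_{\alpha_i}$ contains such a
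transversal. Hence $r\notin C_i$, and the inductive hypothesis gives
\begin{equation}\label{tau}
\tau(r)=s(\Sigma_{\alpha_i},J),\quad\hbox{where $J$ is the
$\Sigma_{\alpha_i}$-interval containing $r$.}
\end{equation}

The function $\tau$ is locally constant on $C=C_1\cup C_2\cup C_3$, which is
closed in $I$. If it were not constant, there would be $r<r'$ in $C$ with
$\tau(r)\ne\tau(r')$ and no point of $C$ between them. Some $C_i$ contains
neither $r$ nor $r'$. Then both lie in one $\Sigma_{\alpha_i}$-interval,
contradicting \eqref{tau}. So $\tau$ is constant on $C$.

For a cut $\alpha$, define $\tau(\alpha)$ to be the sign of its transversals at
the fixed points of $H(\Sigma_\alpha)$, if there are any. Otherwise put
$\tau(\alpha)=s(\Sigma_\alpha,I)$. We have to prove that $\tau(\alpha)$ does
not depend on $\alpha$; its value will be $s(\Sigma,I)$.

\smallskip
\emph{Step 2: the three cuts of a triple have the same sign.} If $C$ is
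nonempty, this follows from Step~1 and \eqref{tau}. So assume that $C$ is
empty. If some half twist of $\Sigma$ has no fixed point, then by
Lemma~\ref{gen}(i) they all have the same sign throughout $I$, and we apply
Lemma~\ref{spine}(i). So we may also assume that every half twist has a fixed
point.

In rank one, the triple is dual to a spine which is a cycle with three edges
$a,b,c$. The three discs $\Sigma_{\alpha_j}$ are spanned by the pairs of edges.
Two of them have the same sign $\e$, say $a\cup b$ and $b\cup c$. At a fixed
point of $b$, both $a$ and $c$ have sign $\e$, by (a). So $a\cup c$ has sign
$\e$ by Lemma~\ref{spine}(i).

In higher rank, any two cuts of a triple are adjacent. Suppose then that
$\alpha,\beta$ are adjacent, with $s(\Sigma_\alpha,I)=\e$ and
$s(\Sigma_\beta,I)=-\e$. Let $K$ be $\Sigma$ cut along both. By (b), $H(K)$
must have a fixed point $r$.

After moving $P$ within $K$, we may take its points to be the vertices of a
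thin triangle lying along the boundary segment $c$, with the following sides.
The side $x$ joins $p_3$ to $p_1$, crosses $\beta$ once and misses $\alpha$.
The side $v$ joins $p_3$ to $p_2$, crosses $\alpha$ once and misses $\beta$.
The side $v'$ joins $p_1$ to $p_2$, runs next to $c$, and crosses both cuts. By
(a), $x$ has sign $\e$ at $r$, and $v$ has sign $-\e$ there. Exchanging the
roles of $\alpha$ and $\beta$ if necessary, we may assume that $v'$ has sign
$0$ or $\e$ at $r$.

We claim that $K$ has a spine $Z$ which meets the triangle only in its
vertices, and all of whose edges end at $p_2$. Remove from $K$ the triangle and
the strip between $v'$ and $\partial\Sigma$. What remains is homeomorphic to
$K$, and has $p_1,p_2,p_3$ on its boundary. It is built from a disc containing
these points, which thickens a path $p_1p_2p_3$, by attaching bands one at a
time. At each stage, every component of the boundary minus $P$ runs alongside
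some edge of the graph built so far. So the feet of the next band can be slid
until one is next to $p_2$ and the other is next to $p_1$ or $p_3$. The core of
the band then gives a new edge of the required kind. This proves the claim.

The graph $G=Z\cup x\cup v$ is a spine of $\Sigma$, and it is a star with
centre $x$. The graphs $G-v$ and $G-x$ are spines of $\Sigma_\alpha$ and
$\Sigma_\beta$ respectively. Let $y$ be an edge of $Z$.

First, $H(G-y)$ has no fixed point. At such a point $y$ would have sign $\e$,
by (a) applied to $G-v$, while the other edges of $G-x$ would have sign $0$.
Lemma~\ref{spine}(i) would then give $s(\Sigma_\beta,I)=\e$.

Second, $s(G-y,I)=\e$. Indeed, replacing $v$ by $v'$ in $G-y$ gives another
spine of the same surface, and all its edges have sign $0$ or $\e$ at $r$.

We also have $s(G-v,I)=\e$, so the second hypothesis of Lemma~\ref{spine}(ii)
holds for $G$. Hence at some point all edges of $G$ have sign $0$ or $\e$.
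Lemma~\ref{spine}(i), applied to $G-x$, gives $s(\Sigma_\beta,I)=\e$. This
contradiction completes Step~2.

\smallskip
\emph{Step 3: all cuts have the same sign.} In rank one, any two cuts are
related by an isotopy which crosses the points of $P$ one at a time. The cuts
just before and just after a crossing belong to a common triple.

In higher rank, every cut belongs to a \emph{basis}, that is, a system of
disjoint cuts whose complement is a disc. Distinct cuts which are consecutive
on the boundary of this disc are adjacent. So $\tau$ is constant on each basis.
Any two bases are related by isotopies and by arc slides, which replace one of
two adjacent members $\alpha,\beta$ by $\alpha\cup c\cup\beta$
\cite[\S3.4]{HKM}. A slide changes only one member of the basis, and so does an
isotopy across a point of $P$. A basis has at least two members, so $\tau$ is
constant.
\end{proof}

\section{The torus and the Klein bottle}

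For the two Euclidean surfaces we can give a complete answer.

\begin{thm}\label{flat}
If $S$ is the torus or the Klein bottle, then $B_n(S)$ is left-orderable if and
only if $n\le2$. For $n\ge3$, every action of $\Gamma_n(S)$ on the line is
trivial.
\end{thm}

\begin{proof}
Recall that an extension of a left-orderable group by a left-orderable group is
left-orderable. For $n=1$ both groups are extensions of $\Z$ by $\Z$.

Let $n=2$. For the torus, adding the two points fibres the configuration space
over the torus, with fibre a sphere with four punctures. So $B_2(S)$ is an
extension of $\Z^2$ by a free group.

Write the Klein bottle as the quotient of $\R^2$ by $(x,y)\mapsto(x+1,-y)$ and
$(x,y)\mapsto(x,y+1)$. The sum of the two $x$-coordinates fibres the
configuration space over $\R/\Z$, as one sees using the horizontal flow. The
fibre is the complement of a nonempty link in a closed 3-manifold, so it has
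positive first Betti number. It is aspherical, like the configuration space,
and hence $P^2$-irreducible. By \cite[Theorem~1.1]{BRW}, a compact connected
$P^2$-irreducible 3-manifold with positive first Betti number has
left-orderable fundamental group. Applying this to the link exterior, we
conclude that $B_2(S)$ is left-orderable.

In view of Theorems~\ref{four} and \ref{three}, only the Klein bottle with
$n=3$ remains. Suppose that $\Gamma$ acts without a global fixed point. Place
the points on three disjoint circles parallel to $\gamma$, and let
$X_1,X_2,X_3$ be the pushes along them, directed consistently in $F$. Put
$X_{j+3}=X_j^{-1}$ for $j\in\Z$. Then $X_j,X_{j+1},X_{j+2}$ are the standard
pushes of an annulus $A_j$. The groups $B(A_j)$ generate $\Gamma$, by
Lemma~\ref{gen}(iii).

By Lemma~\ref{roots}(ii), a common fixed point of the $X_j$ would be fixed by
every $B(A_j)$. So there is none. As the $X_j$ commute, one of them has no fixed
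point, and we may take it to be a translation. The translation number $\lambda$
is then a homomorphism on $\langle X_1,X_2,X_3\rangle$. It vanishes exactly on
the elements which have a fixed point, and gives the sign of all the others.
Put $d_j=\lambda(X_jX_{j+1}^{-1})$, so that $d_{j+3}=-d_j$.

If $d_1$ and $d_2$ are nonzero, they have the same sign. To see this, note that
$\R$ is then an $A_1$-interval. We have $X_1X_2^{-1}=\s_1\s_1'$, where
$\s_1'=X_2\s_1X_2^{-1}$. The arcs of $\s_1,\s_1',\s_2$ form a star with centre
$\s_2$, which is a spine of $A_1$. By Lemmas~\ref{notcof} and \ref{spine}(ii),
$d_1$ has sign $s(A_1,\R)$. So does $d_2$, by the same argument with centre
$\s_1$. This reasoning applies to any two consecutive $d_j$. Since
$d_{j+3}=-d_j$, some $d_j$ must vanish.

Then $X_{j+1}X_{j+3}=X_{j+1}X_j^{-1}$ has a fixed point. By
Lemma~\ref{roots}(ii), so does the central element $z$ of $B(A_{j+1})$, and
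this group acts on $\Fix(z)$ through the powers of a half twist. The half twist
has a fixed point, and therefore has one in $\Fix(z)$. That point is fixed by
$B(A_{j+1})$, and so by all the $X_i$. This contradiction finishes the proof.
\end{proof}

\end{document}
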